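# Bifurcation sets of chaotically driven maps over arbitrary hyperbolic toral automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keller and Otani computed the dimensions of the bifurcation sets and of the attractor for concave interval maps driven by an Anosov surface diffeomorphism. We treat hyperbolic toral automorphisms of any dimension, with no conformality or diagonalizability assumption. We find the Hausdorff dimension of the attractor for every such automorphism, and we extend all their dimension identities to every irreducible one. The main step is a conditional variational principle for Hausdorff dimension. We also settle two questions that they left open on surfaces.

## 1. Introduction

Let $T$ be a homeomorphism of a compact manifold $\Theta$ and let $g:\Theta\to(0,\infty)$ be continuous. Let $f\in C^1[0,\infty)$ be increasing and strictly concave, with $f(0)=0$, $f'(0)=1$ and $f(x)/x\to0$ as $x\to\infty$. Consider
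$$T_t(\theta,x)=(T\theta,\ e^{-t}g(\theta)f(x)).$$
The maximal invariant function $\varphi_t(\theta)$ is the decreasing limit of the fibre coordinate of $T_t^n(T^{-n}\theta,M)$, for a large constant $M$. Its zero set, the bifurcation set and the global attractor are
$$N_t=\{\varphi_t=0\},\qquad S_t=\{\theta:\inf\{t':\theta\in N_{t'}\}=t\},\qquad \mathcal A_t=\{(\theta,x):0\le x\le\varphi_t(\theta)\}.$$

Let $\mathcal M$ be the set of invariant probability measures. Put $\gamma(\mu)=\int\log g\,d\mu$ and $\gamma(\mathcal M)=[\gamma_{\min},\gamma_{\max}]$. Also put
$$e_n(\theta)=\frac1n\sum_{j=0}^{n-1}\delta_{T^{-j}\theta},\qquad \Gamma(\theta)=\liminf_n\gamma(e_n(\theta)),\qquad S_t'=\{\theta:\gamma(e_n(\theta))\to t\}.$$
By [KO, Theorem 1],
$$\{\Gamma<t\}\subset N_t\subset\{\Gamma\le t\},\qquad S_t=\{\Gamma=t\}.\tag{1}$$

### Previous results

In the main theorem of Keller and Otani [KO], $T$ is a mixing $C^2$ Anosov surface diffeomorphism and $g$ is Hölder. Let $D(t)$ be the maximum of $h(\mu)/\int-\log\|dT|E^s\|\,d\mu$ subject to $\gamma(\mu)=t$. Let $\gamma_c$ be the value of $\gamma$ at the SRB measure of $T^{-1}$. For $\gamma_{\min}<t<\gamma_{\max}$ they prove that $D$ is real analytic and that $1+D(t)$ equals

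- $\dim_HN_t=\dim_HS_t$ if $t\le\gamma_c$;
- $\dim_H(\Theta\setminus N_t)=\dim_P(\Theta\setminus N_t)=\dim_HS_t$ if $t\ge\gamma_c$.

They deduce the dimension of $\mathcal A_t$. They leave open whether $S_t\subset N_t$, and whether $N_{\gamma_{\max}}=\Theta$. To my knowledge, the later dimension theory of these models [Ke, KO2, FKG] keeps a one-dimensional stable direction.

Their proof rests on conformal multifractal analysis [Ba]. The non-conformal results that I know of assume a carpet or sponge structure [KP, BF, Re], typical translations [KR, BM], or linear parts generating a strongly irreducible semigroup [BJKR, BM]. A general toral automorphism has none of these properties.

The theorems of Rapaport and Ren on diagonal self-affine measures [Ra1, RR, Ra2] are also relevant. They could replace Sections 5 and 6 below for irreducible matrices whose stable eigenvalues are real and have distinct moduli. They do not cover general complex eigenvalues, Jordan blocks or reducible matrices.

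### New results

Let $A\in GL_d(\mathbb Z)$ be any hyperbolic matrix and let $T$ be the induced automorphism of $\Theta=\mathbb T^d$. Write $\mathbb R^d=E\oplus E^u$ for the stable and unstable spaces, and $d_u=\dim E^u$. We have $E=\bigoplus_{\chi>0} E_\chi$, where $E_\chi$ is the spectral subspace for the eigenvalues of modulus $e^{-\chi}$. For $s\ge0$ and an invariant subspace $V\subset E$, put
$$F_s=\bigoplus_{s\chi<1}E_\chi,\qquad K_s=\bigoplus_{s\chi\ge1}E_\chi,\qquad J(V)=\sum_\chi\chi\dim(V\cap E_\chi).$$

Let $\mathcal W$ be the countable set of rational $A$-invariant subspaces of $\mathbb R^d$. For $W\in\mathcal W$, let $h_W(\mu)$ be the entropy of the image of $\mu$ on the torus $\Theta_W=\mathbb R^d/(\mathbb Z^d+W)$. Define
$$p_s(\mu)=\inf_{W\in\mathcal W}\big[h_W(\mu)+J(W\cap F_s)\big],\qquad \Delta(\mu)=\int_0^\infty p_s(\mu)\,ds.$$
The integral is a finite sum. Each $h_W$ is affine and, by expansiveness, upper semicontinuous. Hence $\Delta$ is concave and upper semicontinuous.

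Taking $W=0$ and $W=\mathbb R^d$ gives
$$\Delta(\mu)\le\mathcal L(h(\mu)),\qquad\text{where }\ \mathcal L(b)=\int_0^\infty\min\{b,J(F_s)\}\,ds.\tag{2}$$
The function $\mathcal L$ is the piecewise linear Kaplan–Yorke function of the stable exponents. Equality holds in (2) if $A$ is *irreducible*, that is, if its characteristic polynomial is irreducible over $\mathbb Q$.

**Theorem 1.** Let $\mathcal K\subset\mathcal M$ be nonempty, compact and convex. Let $G(\mathcal K)$ be the set of $\theta$ such that all limit points of $e_n(\theta)$ lie in $\mathcal K$. Then
$$\dim_HG(\mathcal K)=d_u+\max_{\mathcal K}\Delta .$$

In the toral setting, put $\gamma_c=\gamma(\mathrm{Leb})$ and
$$D(t)=\max_{\gamma(\mu)=t}\Delta(\mu),\qquad \mathsf h(t)=\max_{\gamma(\mu)=t}h(\mu).$$

**Theorem 2.** Let $A$ be hyperbolic and $g$ continuous. Then $D$ is continuous and concave, with unique maximum $D(\gamma_c)=d-d_u$. Let $\gamma_{\min}<t<\gamma_{\max}$.

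(a) Both $S_t'\cap N_t$ and $S_t'\setminus N_t$ have Hausdorff dimension $d_u+D(t)$.

(b) If $t\ge\gamma_c$, then
$$\dim_H(\Theta\setminus N_t)=\dim_HS_t=d_u+D(t),\qquad \dim_H\mathcal A_t=\max\{d,\ d_u+D(t)+1\}.$$

(c) If $t<\gamma_c$, then $\dim_H\mathcal A_t=d+1$ and $\dim_HN_t<\dim_PN_t=d$.

(d) If $A$ is irreducible, then $D=\mathcal L\circ\mathsf h$, and
$$\dim_HN_t=\dim_HS_t=d_u+D(t)\quad\text{for }t\le\gamma_c.$$
Moreover, each of $\Theta\setminus N_t$ and $\mathcal A_t$ has equal Hausdorff and packing dimension.

(e) If $A$ is irreducible and $g$ is Hölder, then $D$ is real analytic on $(\gamma_{\min},\gamma_{\max})$ except at the finitely many $t$ with $\mathsf h(t)=J(F_s)$ for some $0\ne F_s\ne E$. At those points it is not differentiable.

Such corners do occur. For example, take characteristic polynomial $x^3-3x^2+1$ and a smooth $g$ with a unique maximum at $0$. There are two stable exponents, and $\mathsf h$ decreases continuously from $J(E)$ to $0$ on $[\gamma_c,\gamma_{\max}]$.

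**Theorem 3.** In the surface setting of [KO], $N_{\gamma_{\max}}=\Theta$. For all $\gamma_{\min}<t<\gamma_{\max}$,
$$\dim_H(S_t\setminus N_t)=\dim_H(S_t\cap N_t)=1+D(t).$$

Section 9 shows that (d) fails for some reducible matrices. We do not determine the dimensions in (d) for reducible matrices, and we do not treat nonlinear bases of dimension above two.

**Conventions.** We use an inner product for which $E^u$ and the $E_\chi$ are orthogonal and $\|A|_E\|<1$. The spectral projections onto $E,E^u,E_\chi,F_s$ are $\pi,\pi^u,\pi_\chi,\pi_{F_s}$. They preserve every invariant subspace. Shannon entropy is denoted by $H$, and $C$ denotes constants that may change from line to line.

## 2. The fibre maps

Put $B_n(\theta)=\sum_{j=1}^n(\log g(T^{-j}\theta)-t)$. For smoother $f$, compare part (ii) below with [Ke, §3].

**Lemma 4.** (i) If $\varphi_t(\theta)>0$, then $B_n(\theta)\to\infty$.

(ii) There is a sequence $b_n=o(n)$, depending only on $f$, such that $\varphi_t(\theta)>0$ whenever $B_n(\theta)\ge b_n$ for all large $n$.

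*Proof.* The function $\omega(x)=-\log(f(x)/x)$ is positive and increasing, and $\omega(0+)=0$.

(i) Put $x_n=\varphi_t(T^{-n}\theta)\in(0,M]$. Invariance gives
$$B_n=\log x_0-\log x_n+\sum_{j=1}^n\omega(x_j).$$
Either the series diverges or $x_n\to0$. In both cases $B_n\to\infty$.

(ii) Put $\Omega_n=\sum_{j=1}^n\omega(e^{-\sqrt j})$ and $b_n=\sqrt n+\Omega_n$. For small $c>0$, the numbers $y_n=c\,e^{\Omega_n-B_n}$ satisfy $y_n\le\min\{M,e^{-\sqrt n}\}$ for all $n$. Hence $e^{-t}g(T^{-n}\theta)f(y_n)\ge y_{n-1}$. By monotonicity, $\varphi_t(\theta)\ge y_0=c$. ∎

## 3. Coding

We use homoclinic coding, as in [Sc]. Let $\theta_j\in[0,1)^d$ represent $T^{-j}\theta$. The vectors $a_j(\theta)=\theta_j-A\theta_{j+1}$ lie in a finite set $\mathcal D\subset\mathbb Z^d$ containing $0$. The map
$$\Pi:\mathcal D^{\mathbb Z}\to\Theta,\qquad \Pi(a)=\sum_{j\ge0}A^j\pi a_j-\sum_{j<0}A^j\pi^ua_j,$$
is continuous. It satisfies $\Pi\sigma=T^{-1}\Pi$, where $\sigma$ is the shift, and $\Pi(a(\theta))=\theta$.

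For a word $w\in\mathcal D^n$ put $v(w)=\sum_{j<n}A^jw_j$. The vectors $\pi v(w)$ are uniformly bounded. Put
$$\xi_n(\theta)=v\big(a_{[0,n)}(\theta)\big)=\theta_0-A^n\theta_n.$$

**Lemma 5.** Let $W,W'\in\mathcal W$ and $\mu\in\mathcal M$.

(i) $h_W(\mu)=\lim\frac1nH_\mu(\xi_n\bmod W)$.

(ii) $h_{W\cap W'}+h_{W+W'}\le h_W+h_{W'}$.

(iii) If $\psi\in C(\Theta_W)$ has pressure $P(-\psi)<0$, then for large $n$
$$\sum_Z\ \sup_{\theta\in Z}\exp\Big(-\sum_{j<n}\psi(T^{-j}\theta)\Big)\le1,$$
where $Z$ runs over the level sets of $\xi_n\bmod W$.

*Proof.* Suppose first that $\xi_n(\theta)\equiv\xi_n(\theta')\bmod W$. Then $z=\theta_0-\theta_0'$ and $A^{-n}z$ are both bounded in $\mathbb R^d/W$. By hyperbolicity, the distance in $\Theta_W$ between $T^{-j}\theta$ and $T^{-j}\theta'$ is exponentially small in $\min\{j,n-j\}$.

Conversely, suppose these distances are at most a small fixed $\varepsilon_0$ for $0\le j\le n$. Then $\theta-\theta'$ has a lift $z\in\mathbb R^d/W$ with $|A^{-j}z|\le\varepsilon_0$ for all these $j$. So $\xi_n(\theta)-\xi_n(\theta')\equiv y-A^ny'$ with bounded lattice vectors $y,y'$. This leaves boundedly many possibilities.

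Take a finite generating partition $\mathcal P$ of $\Theta_W$ with diameter below $\varepsilon_0$ and null boundaries. By the two observations, each of $\bigvee_{j=0}^nT^j\mathcal P$ and $\xi_n\bmod W$ has conditional entropy $o(n)$ given the other. This proves (i).

The class modulo $W\cap W'$ is equivalent to the pair of classes modulo $W$ and $W'$. Each of these two determines the class modulo $W+W'$. So (ii) follows from (i).

By the second observation, any set of representatives of the level sets splits into boundedly many $(n+1,\varepsilon_0)$-separated sets. This gives (iii). ∎

## 4. Upper bounds

We use two standard facts.

- *Minimax* [Fa]. For a convex family $\mathcal F$ of affine upper semicontinuous functions on $\mathcal K$, we have $\inf_{\mathcal F}\max_{\mathcal K}=\max_{\mathcal K}\inf_{\mathcal F}$.
- *Duality* [Wa, Theorem 9.12]. We have $h_W(\mu)=\inf\mu(\psi)$, the infimum being over the convex set $\{\psi\in C(\Theta_W):P(-\psi)<0\}$.

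**Lemma 6.** Let $\tau>0$, let $W_0\subset\dots\subset W_{k-1}$ belong to $\mathcal W$, and put $W_j=\mathbb R^d$ for $j\ge k$. For $j<k$ let $\psi_j\in C(\Theta_{W_j})$ satisfy $P(-\psi_j)<0$. Put
$$Q=\int_0^\infty J(W_{\lfloor s/\tau\rfloor}\cap F_s)\,ds,\qquad \Psi_n=\sum_{j<k}\ \sum_{jn\le i<(j+1)n}\psi_j\circ T^{-i}.$$
With $r=n/\tau$, the set $\{\Psi_n\le bn\}$ can be covered by $e^{r(d_u+\tau b+Q)+o(r)}$ balls of radius $e^{-r}$.

*Proof.* By Lemma 5(iii), the tuple $(\xi_n(T^{-jn}\theta)\bmod W_j)_{j<k}$ takes at most $e^{bn}$ values on this set. If $\theta$ and $\theta'$ have the same tuple, then
$$\pi(\theta_0-\theta_0')=\sum_{j=0}^kA^{jn}z_j,\qquad z_j\in W_j\cap E,\quad |z_j|\le C.$$
In each $E_\chi$ choose a basis adapted to the flag $(W_j\cap E_\chi)_j$. A basis vector that first appears in $W_j$ has coefficient at most $e^{-\chi jn+o(n)}$ in this sum. That coordinate is therefore covered by $\exp(r\chi(1/\chi-j\tau)_++o(r))$ intervals of length $e^{-r}$. The product over all basis vectors is $e^{rQ+o(r)}$. The unstable coordinates contribute a factor $O(e^{rd_u})$. ∎

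**Proof of the upper bound in Theorem 1.** Let $\lambda>\max_{\mathcal K}\Delta$, and fix $s_*$ with $F_{s_*}=0$. To each step function $W:[0,s_*)\to\mathcal W$ associate the function
$$\mu\mapsto\int_0^{s_*}\big[h_{W(s)}(\mu)+J(W(s)\cap F_s)\big]ds.\tag{3}$$
These functions form a convex family, because intervals of constancy can be subdivided. Their infimum is $\Delta$. By minimax, one of them has maximum less than $\lambda$ on $\mathcal K$. After moving the jumps slightly, we may assume that $W(s)=W_j$ on $[j\tau,(j+1)\tau)$, where $\tau=s_*/k$.

We make the sequence $W_j$ increasing by the uncrossing argument of submodular optimization. If $i<j$ and $W_i\not\subset W_j$, replace $(W_i,W_j)$ by $(W_i\cap W_j,\,W_i+W_j)$. The entropy part of (3) does not increase, by Lemma 5(ii). Neither does the other part, since $W\mapsto J(W\cap F_s)$ is modular and $J(W\cap F_s)-J(W\cap F_{s'})$ is increasing in $W$ for $s<s'$. The process stops because $\sum j\dim W_j$ strictly increases.

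Duality and a second use of minimax now give $\psi_j$ as in Lemma 6 with
$$\sum_j\mu(\psi_j)<b:=(\lambda-Q)/\tau\qquad\text{for all }\mu\in\mathcal K.$$

We finish by averaging over scales, in the spirit of [KP]. Let $\theta\in G(\mathcal K)$. Along a subsequence of $m$, the measures $\frac1{\log m}\sum_{n\le m}e_n(\theta)/n$ converge to some $\bar\mu\in\mathcal K$. For fixed $j\ge1$, replacing $e_n$ by $e_{jn}$ changes the sum by $O(1)$. Since
$$\Psi_n/n=\sum_{j<k}\big[(j+1)e_{(j+1)n}(\psi_j)-j\,e_{jn}(\psi_j)\big],$$
the same logarithmic averages of $\Psi_n(\theta)/n$ converge to $\sum_j\bar\mu(\psi_j)<b$. Thus $\Psi_n(\theta)\le bn$ for infinitely many $n$. Lemma 6 gives $\dim_HG(\mathcal K)\le d_u+\lambda$. ∎

**Lemma 7.** Let $G^*(\mathcal K)$ be the set of $\theta$ such that some limit point of $e_n(\theta)$ lies in $\mathcal K$. Both $\dim_HG^*(\mathcal K)$ and $\dim_PG(\mathcal K)$ are at most $d_u+\mathcal L(\max_{\mathcal K}h)$.

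*Proof.* Let $b>\max_{\mathcal K}h$. By duality and minimax there is $\psi_0\in C(\Theta)$ with $P(-\psi_0)<0$ and $\mu(\psi_0)<b$ on $\mathcal K$. Apply Lemma 6 with $k=1$ and $W_0=0$. Points of $G^*(\mathcal K)$ satisfy $\Psi_n\le bn$ infinitely often, and points of $G(\mathcal K)$ satisfy it for all large $n$. So both dimensions are at most
$$d_u+\tau b+\int_\tau^\infty J(F_s)\,ds.$$
The infimum over $\tau>0$ is $d_u+\mathcal L(b)$. ∎

## 5. Entropy of homogeneous self-affine measures

This section follows Hochman's entropy-increase method [Ho], with non-conformal partitions as in [Ra1]. The Gaussian criterion in Proposition 8 allows an arbitrary linear part.

Let $F$ be a Euclidean space of dimension at most $d$, with orthonormal coordinates. Let $L$ be an invertible linear map of $F$ with $\|L\|<1$. For an integrable random vector $Z$ put $[Z]_n=\lfloor L^{-n}Z\rfloor$ and $H_n(Z)=H([Z]_n)$. The following hold with $C$ depending only on $d$.

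**(E1)** For every $z\in F$,
$$|H_n(Z)-H_n(Z')|\le C\log\big(2+\mathbb E|L^{-n}(Z-Z'-z)|\big).$$

**(E2)** For $j\le n$ and any $\sigma$-algebra $\mathcal G$,
$$H_n(Z|\mathcal G)-H_j(Z|\mathcal G)-C\le H_n(Z)-H_j(Z)\le H([Z]_n\mid[Z]_j).$$

**(E3)** For independent $Z,Y,Y'$,
$$H_n(Z+Y+Y')+H_n(Z)\le H_n(Z+Y)+H_n(Z+Y')+C.$$

Property (E1) follows from the bound $H(\xi)\le C\log(2+\mathbb E|\xi|)$ for lattice-valued $\xi$. Property (E2) holds because $[Z]_n$ determines $[Z]_j$ up to boundedly many choices. Property (E3) is the Kaimanovich–Vershik inequality [KV], applied to $[Z]_n,[Y]_n,[Y']_n$.

By (E1) and (E2), if $Z,Z'$ are independent and $\mathbb E|Z'|\le R$, then
$$H_{n+m}(Z+L^nZ')\ge H_n(Z)+H_m(Z')-C(d,R).\tag{4}$$

Let $\eta_j$ be i.i.d. vectors in $F$ taking finitely many values. Put $X=\sum_{j\ge0}L^j\eta_j$ and $X_n=\sum_{j<n}L^j\eta_j$. By (4), the limit $p=\lim H_n(X)/n$ exists. With $\zeta$ an independent standard real Gaussian, define
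$$\alpha(u)=\limsup_n\tfrac1nH_n(X+\zeta u)-p\qquad(u\in F).$$

**Proposition 8.** If $\alpha(u)>0$ for all $u\ne0$, then $H_{Rn}(X_n)=pn+o(n)$ for every integer $R\ge2$.

*Proof.* In this proof $C$ depends only on $L$ and the law of $\eta_0$, and $X'$ denotes an independent copy of $X$.

**Step 1.** *There is $c>0$ such that $\mathcal H_k(u):=H_k(X+\zeta u)\ge(p+c)k-C$ for all unit vectors $u$ and all $k$.*

Put $u'=L^{-k}u/|L^{-k}u|$. Then $L^ku'$ is a multiple of $u$ of length at most one. So $X+\zeta u$ has the law of $(X_k+\rho\zeta'u)+L^k(X'+\zeta''u')$, for some $\rho\in[0,1]$ and independent standard Gaussians $\zeta',\zeta''$. By (4) and (E1),
$$\mathcal H_{k+m}(u)\ge\mathcal H_k(u)+\mathcal H_m(u')-C_1.$$

For each $u$, the quantity $\mathcal H_k(u)-pk$ is unbounded above in $k$. For fixed $k$, (E1) shows that $\mathcal H_k$ varies by at most $C$ on a small neighbourhood of $u$. By compactness there is $k_0$ such that every unit vector $u$ has some $1\le k\le k_0$ with $\mathcal H_k(u)-C_1\ge pk+1$. Iterating gives the claim with $c=1/k_0$.

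**Step 2.** *For each $k$ there is $\rho_k\in(0,1)$ with the following property. Let $Y_i$ be finitely many vectors, independent of each other and of $X$, whose supports have diameter at most $\rho_k$. If $\sum\operatorname{Var}Y_i\ge d$, then*
$$H_k\Big(X+\sum Y_i\Big)-H_0\Big(X+\sum Y_i\Big)\ge(p+c)k-C.$$
Here $\operatorname{Var}Y=\mathbb E|Y-\mathbb EY|^2$.

By (E2) we may discard summands until the total variance lies in $[d,d+1]$. By (E1) we may centre them. The $H_0$ term is then bounded.

Use Lindeberg's central limit theorem, the compactness of the set of possible covariances, and the bound on second moments. If $\rho_k$ is small, they give a coupling of $\sum Y_i$ with a centred Gaussian $Z$ of the same covariance such that $\mathbb E|L^{-k}(\sum Y_i-Z)|\le1$. The covariance has an eigenvalue at least $1$. Hence $Z$ is distributed as $\zeta u$ plus an independent vector, for some unit vector $u$. The claim follows from (E1) and Step 1.

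**Step 3.** *For every $\varepsilon>0$ there are $\delta>0$ and $m_0$ such that, for $m\ge m_0$ and every $Y$ in the unit cube independent of $X$,*
$$H_m(Y)\ge\varepsilon m\quad\Longrightarrow\quad H_m(X+Y)\ge(p+\delta)m.$$

Put $\kappa_j=\mathbb E\operatorname{Var}(L^{-j}Y\mid[Y]_j)\le d$. For any $k_1$, (E1), (E2) and Jensen's inequality give
$$H_{j+k_1}(Y)-H_j(Y)\le C\log\big(2+\|L^{-k_1}\|\sqrt{\kappa_j}\big).$$
Call $j$ *good* if $\kappa_j>\|L^{-k_1}\|^{-2}$. The right side is at most $Ck_1$ for good $j$ and at most $C$ for the others. The sum of the left sides over $0\le j\le m-k_1$ is at least $k_1\varepsilon m-Ck_1^2$. Fix $k_1$ large in terms of $\varepsilon$. For large $m$, at least $\varepsilon'm$ of these $j$ are good, where $\varepsilon'=\varepsilon/(2C)$.

Next choose a large $k$, and then $k_2$ with $\sqrt d\,\|L\|^{k_2}\le\rho_k$. Let $\tilde X=X+Y_1+\dots+Y_\ell$, where the $Y_i$ are independent copies of $Y$.

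Given $j$, condition on $\eta_0,\dots,\eta_{j-1}$ and on all $[Y_i]_{j+k_2}$. Then $L^{-j}\tilde X$ is a translate of $X'+\sum L^{-j}Y_i$. The summands $L^{-j}Y_i$ are independent, with supports of diameter at most $\rho_k$. If $j+k_2$ is good, their conditional variances are i.i.d., bounded by $d$, and have mean at least $\|L^{-k_1}\|^{-2}\|L^{-k_2}\|^{-2}$. Fix $\ell$ so large that their sum is then at least $d$ with probability at least $1/2$. This choice does not depend on $Y$, $j$ or $m$.

By (E2), the conditional value of $H_{j+k}(\tilde X)-H_j(\tilde X)$ is always at least $H_k(X)-C$. When the variances sum to at least $d$, Step 2 applies. So if $k$ was chosen large enough, (E2) gives
$$H_{j+k}(\tilde X)-H_j(\tilde X)\ge k\Big(p-\frac{c\varepsilon'}8+\frac c2\,\mathbf 1_{\{j+k_2\text{ good}\}}\Big).$$
Summing over $0\le j\le m-k$ yields $H_m(\tilde X)\ge(p+c\varepsilon'/4)m$ for large $m$. On the other hand, (E3) gives
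$$H_m(\tilde X)-H_m(X)\le\ell\,\big(H_m(X+Y)-H_m(X)+C\big).$$
The claim follows with $\delta=c\varepsilon'/(8\ell)$.

**Step 4.** Put $m=(R-1)n$. Let $Y$ have the law of $L^{-n}X_n-[X_n]_n$ conditioned on $[X_n]_n$, and let $\mathbb E$ denote the average over this conditioning. By (E2),
$$\mathbb E\,H_m(X'+Y)\le H_{n+m}(X)-H_n(X)+C=pm+o(m).$$
Every conditional law satisfies $H_m(X'+Y)\ge H_m(X)-C=pm-o(m)$. By Step 3, for each $\varepsilon>0$ the probability that $H_m(Y)\ge\varepsilon m$ tends to zero. Since $H_m(Y)\le Cm$, we get $\mathbb EH_m(Y)=o(m)$. By (E2), $H_{Rn}(X_n)=H_n(X_n)+o(n)=pn+o(n)$. ∎

## 6. Random sequences with large projections

Let $q$ be a common multiple of the orders of all roots of unity that are ratios of eigenvalues of $A$. If $\ell\equiv1\bmod q$, then $z\mapsto z^\ell$ is injective on the spectrum of $A$, with nonzero derivative there. So $A$ is a polynomial in $A^\ell$, and the two matrices have the same invariant subspaces.

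A *source* $\beta$ is a random sequence $a\in\mathcal D^{\mathbb Z}$ made of i.i.d. words of some length $\ell\equiv1\bmod q$, one of which starts at position $0$. Let $\mu_\beta\in\mathcal M$ be the average of the laws of $\Pi\sigma^ja$ for $0\le j<\ell$.

Let $V\subset E$ be invariant, and let $\operatorname{pr}_V$ be the orthogonal projection of $E$ with kernel $V$. For a random word $w$ of length $n$ put
$$H^V(w)=H\big(\lfloor\operatorname{pr}_VA^{-n}\pi v(w)\rfloor\big).$$
Up to a bounded error, this is $H_n(\pi v(w))$ computed in $E/V$ with $L=A$. By (4), independent words satisfy
$$H^V(ww')\ge H^V(w)+H^V(w')-C_0,\tag{5}$$
where $C_0$ depends only on $A$. Define
$$p_\beta(V)=\lim\tfrac1nH^V(a_{[0,n)}),\qquad\Lambda_\beta(V)=p_\beta(V)+J(V).$$
The function $p_\beta$ decreases as $V$ increases.

**Lemma 9.** (i) $\Lambda_\beta$ is increasing, and for $V\subset U\cap U'$,
$$\Lambda_\beta(U+U')+\Lambda_\beta(V)\le\Lambda_\beta(U)+\Lambda_\beta(U').$$

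(ii) Suppose $\Lambda_\beta(U)>\Lambda_\beta(V)$ for all invariant $U$ with $V\subsetneq U\subset E$. Then for every $\varepsilon>0$ there is $W\in\mathcal W$ such that
$$p_\beta(W\cap E)\le p_\beta(V)+\varepsilon,\qquad \dim(W\cap E_\chi)\le\dim(V\cap E_\chi)\quad\text{for all }\chi.$$

*Proof.* (i) Work in $E/V$ with $L=A$ and $X=\sum_{j\ge0}A^j\pi a_j$. For invariant $U\supset V$, let $Z_U$ be an independent nondegenerate Gaussian on $U/V$. We claim that
$$\lim\tfrac1nH_n(X+Z_U)=\Lambda_\beta(U)-J(V).\tag{6}$$

Use coordinates adapted to $U/V$. The coordinates of $[X+Z_U]_n$ orthogonal to $U/V$ have entropy $np_\beta(U)+o(n)$. Given them, the remaining coordinates are $[Y]_n$, where $Y\in U/V$ is a constant plus a bounded vector plus $Z_U$. Their conditional entropy is therefore at most $n(J(U)-J(V))+C$. Conditioning further on $X$ gives the matching lower bound, since $Z_U$ has bounded density. This proves (6). Part (i) follows from (6) and (E3).

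(ii) If $V=E$, take $W=\mathbb R^d$. Otherwise we verify the hypothesis of Proposition 8 in $F=E/V$, now with $L=A^\ell$.

Since $X=\eta_0+LX'$, property (E3) gives $\alpha(Lu)\le\alpha(u)$. For $u\ne0$, the span of $u,Lu,\dots,L^{d-1}u$ is $U/V$ for an $A$-invariant $U\supsetneq V$. By (6) and (E3),
$$0<\ell\big(\Lambda_\beta(U)-\Lambda_\beta(V)\big)\le\sum_{i<d}\alpha(L^iu)\le d\,\alpha(u).$$

Let $n$ be a multiple of $\ell$ and put $v_n=v(a_{[0,n)})$. By Proposition 8, for fixed $R$ the random cell $\lfloor\operatorname{pr}_VA^{-Rn}\pi v_n\rfloor$ has entropy $np_\beta(V)+o(n)$.

Let $W_n\in\mathcal W$ be spanned by the vectors $A^iz$, where $0\le i<d$ and $z$ is a difference of two values of $v_n$ with the same cell. The cell determines $v_n\bmod W_n$. By subadditivity of entropy over consecutive blocks of length $n$,
$$np_\beta(W_n\cap E)\le H(v_n\bmod W_n)\le np_\beta(V)+o(n).$$

The spanning vectors of $W_n$ are integral, of norm at most $e^{Cn}$. Their $\pi_\chi$-images lie within $C\|A|_E\|^{Rn}$ of $V\cap E_\chi$. Form a matrix from any $1+\dim(V\cap E_\chi)$ such images. Its maximal minors are at most $e^{Cn}\|A|_E\|^{Rn}$ in modulus.

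The matrix $\pi_\chi$ has algebraic entries. So, after multiplication by a fixed integer, these minors are algebraic integers of a fixed number field, with all conjugates at most $e^{Cn}$ in modulus. Here $C$ does not depend on $R$. For large $R$ their norms have modulus less than one, so they vanish. Thus $\dim\pi_\chi W_n\le\dim(V\cap E_\chi)$. Take $W=W_n$ with $n$ large. ∎

The subspace $W$ in Lemma 9 depends on the source, and $\mathcal W$ may be infinite. The extremal argument below confines these subspaces to a fixed one.

**Proposition 10.** For every $\mu\in\mathcal M$ there are sources $\beta_i$ with $\mu_{\beta_i}\to\mu$ and $\lim_ip_{\beta_i}(K_s)\ge p_s(\mu)$ for all $s$.

*Proof.* **Extremal sequences.** Call $(\beta_i)$ *admissible* if $\mu_{\beta_i}\to\mu$ and
$$\liminf_i p_{\beta_i}(W\cap E)\ge h_W(\mu)\quad\text{for every }W\in\mathcal W.$$

To see that such sequences exist, use the words $w=a_{[0,\ell)}(\theta)$, where $\theta$ has law $\mu$ and $\ell\to\infty$. The associated measures converge to $\mu$. The integer vector $A^{-\ell}\xi_\ell$ has bounded unstable part. So the cell defining $H^{W\cap E}(w)$ determines $\xi_\ell\bmod W$ up to $O_W(1)$ choices. Now apply Lemma 5(i) and (5).

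There are finitely many distinct spaces $K_s$. Since $\mathcal W$ is countable, a diagonal argument gives an admissible sequence for which each limit $\bar p(K_s)=\lim p_{\beta_i}(K_s)$ exists and the sum of these limits is as large as possible. Call any admissible sequence with these same limits *extremal*. By maximality, an admissible sequence with $\liminf p_{\beta_i}(K_s)\ge\bar p(K_s)$ for all $s$ is extremal.

Fix $s$ and put $K=K_s$. We must show that $\bar p(K)\ge p_s(\mu)$. Below, $U$ and $V$ denote invariant subspaces between $K$ and $E$. By Lemma 9(i), the function
$$\delta_\beta(U)=\Lambda_\beta(U)-\Lambda_\beta(K)$$
is nonnegative, increasing and subadditive in $U$. So is $\delta=\limsup_i\delta_{\beta_i}$, for any extremal sequence.

Any sum or intersection of a family of subspaces is realized by at most $d$ of them. Hence the sum of all $U$ with $\delta(U)\le\varepsilon$ has $\delta\le d\varepsilon$. As $\varepsilon\downarrow0$, these sums stabilize at a space $V$. For some $c>0$ we then have
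$$\delta(V)=0,\qquad \delta(U)\le c\ \Longrightarrow\ U\subset V.\tag{7}$$
Choose the extremal sequence so that $\dim V$ is minimal.

**Making the gap in (7) uniform.** Let $V_j$ be the sum of all $U$ with $\delta_{\beta_j}(U)\le c/d$. Then $\delta_{\beta_j}(V_j)\le c$. By (7), $\bigcap_{j\ge i}V_j\subset V$ for each $i$. Choose $j_1,\dots,j_d\ge i$ with $\bigcap_kV_{j_k}\subset V$. Every $U\not\subset V$ fails to lie in some $V_{j_k}$, so
$$\frac1d\sum_k\Lambda_{\beta_{j_k}}(U)>\lambda_i:=\frac1d\sum_k\Lambda_{\beta_{j_k}}(K)+\frac c{d^2}.\tag{8}$$

In the Grassmannian, choose compact sets $\mathcal C_i$ increasing to $\{U:U\not\subset V\}$. We may take each to contain the compact set $\{U:U\supsetneq V\}$.

Define a new source $\beta_i'$. Its word consists of independent initial segments of length $m!$ from $\beta_{j_1},\dots,\beta_{j_d}$, followed by one letter $0$. For large $m$ its length is $1\bmod q$, and the following hold.

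1. $\mu_{\beta_i'}$ is within $1/i$ of $\frac1d\sum_k\mu_{\beta_{j_k}}$, in a fixed metric for the weak topology.
2. $p_{\beta_i'}\ge\frac1d\sum_kp_{\beta_{j_k}}-1/i$ at every $K_{s'}$, and at $W\cap E$ for the first $i$ members $W$ of $\mathcal W$.
3. $\Lambda_{\beta_i'}>\lambda_i$ on $\mathcal C_i$.

Item 1 is clear, and item 2 follows from (5). For item 3, fix $U_0\in\mathcal C_i$. Let $w_k$ be the initial segment of length $n$ of $\beta_{j_k}$, where $n$ is a large common multiple of the word lengths. By (E1), $H^U(w_k)\ge H^{U_0}(w_k)-C$ for $U$ near $U_0$, with $C$ independent of $n$. Also, $J$ is continuous. So by (8), for some $n$ and $\varepsilon>0$,
$$\frac1{dn}\sum_k\big(H^U(w_k)-C_0\big)+J(U)>\lambda_i+\varepsilon$$
on a neighbourhood of $U_0$. By (5), item 3 holds on this neighbourhood for all large $m$. Compactness gives it on $\mathcal C_i$.

By items 1 and 2, the sequence $(\beta_i')$ is extremal. By item 3, the space associated with it in (7) is contained in $V$. By minimality it equals $V$. Therefore
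$$\delta_{\beta_i'}(V)\to0,\qquad \delta_{\beta_i'}(U)>\frac c{2d^2}\quad\text{for all large $i$ and all }U\supsetneq V.\tag{9}$$

**Conclusion.** For large $i$, apply Lemma 9(ii) to $\beta_i'$ and $V$ with $\varepsilon=1/i$. This gives $W_i\in\mathcal W$. The space $U_i=(W_i\cap E)+K$ satisfies
$$J(U_i)\le J(V),\qquad p_{\beta_i'}(U_i)\le p_{\beta_i'}(V)+1/i.$$
Hence $\delta_{\beta_i'}(U_i)\to0$, and so $\delta_{\beta_i'}(U_i+V)\to0$. By (9), $U_i\subset V$ for large $i$.

Let $W_*$ be the sum of all $W\in\mathcal W$ with $\pi W\subset V$. Then $W_i\subset W_*$ for large $i$, and admissibility gives
$$\liminf p_{\beta_i'}(V)\ge\liminf p_{\beta_i'}(W_i\cap E)\ge\liminf p_{\beta_i'}(W_*\cap E)\ge h_{W_*}(\mu).$$
Using (9) once more,
$$\bar p(K)=\lim p_{\beta_i'}(V)+J(V)-J(K)\ge h_{W_*}(\mu)+J(W_*\cap F_s)\ge p_s(\mu).\qquad∎$$

## 7. Lower bounds

Fix $\mu\in\mathcal M$. Call a word $w\in\mathcal D^n$ *$\varepsilon$-typical* if $e_n(\Pi a)$ is within $\varepsilon$ of $\mu$ whenever $a_{[0,n)}=w$. For a random word of length $n$ put
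$$I_s(w)=-\log\sup_z\mathbb P\big(|A^{-n}\pi_{F_s}v(w)-z|\le1\big).$$
Independent words satisfy
$$I_s(ww')\ge I_s(w)+I_s(w')-C.\tag{10}$$
Indeed, the event for $ww'$ confines $A^{-n}\pi_{F_s}v(w)$ to a ball of bounded radius. Given $w$, it is an event of the same form for $w'$.

**Lemma 11.** For each $\varepsilon>0$ there is a random word $w$ of some length $\ell>1/\varepsilon$ that is always $\varepsilon$-typical and satisfies $I_s(w)\ge\ell(p_s(\mu)-\varepsilon)$ for all $s$.

*Proof.* By Proposition 10, choose $\beta$ with $\mu_\beta$ within $\varepsilon/2$ of $\mu$ and $p_\beta(K_s)>p_s(\mu)-\varepsilon/2$ for all $s$. Let $u$ be its initial segment of length $n$, a large multiple of its word length.

Let $c_s(u)$ be the integer part of minus the logarithm of the probability of the unit cell containing $A^{-n}\pi_{F_s}v(u)$. The *type* $c=(c_s)_s$ has finitely many distinct coordinates, each with mean $O(n)$. Hence $H(c)=O(\log n)$. Given the type, every cell has probability at most $e^{-c_s}/\mathbb P(c)$. So for large $n$, with $C$ as in (10),
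$$\mathbb E\,I_s(u\mid c)-C\ge H^{K_s}(u)-O(\log n)>n(p_s(\mu)-\varepsilon/2).$$

Concatenate $k$ independent copies $u_j$, with types $c^j$. As $k\to\infty$, the law of large numbers shows that
$$\sum_j\big(I_s(u_j\mid c^j)-C\big)>kn(p_s(\mu)-\varepsilon/2)\quad\text{for all }s$$
with probability tending to one. By the ergodic theorem and the continuity of $\Pi$, the concatenation is also $\varepsilon$-typical with probability tending to one.

Choose a sequence of types that satisfies the inequality and gives typicality conditional probability at least $1/2$. Given the types, the $u_j$ remain independent, so (10) applies. Conditioning further on typicality lowers each $I_s$ by at most $\log2$. ∎

Choose independent words $w_1,w_2,\dots$ from Lemma 11, with parameters $\varepsilon_j\to0$ and lengths $\ell_j$. Repeat each law often enough that $n_j=\ell_1+\dots+\ell_j$ satisfies $n_{j+1}/n_j\to1$.

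Concatenate these words, allowing deterministic words to be inserted between them. Let $(a_j)_{j\ge0}$ be the result and put $x=\sum_{j\ge0}A^j\pi a_j$. Let $\mathcal R$ be the set of positions occupied by the random words. We claim that, uniformly in $z\in E$,
$$\mathbb P(|x-z|\le e^{-r})\le\exp\Big(-\sum_{j\in\mathcal R}p_{j/r}(\mu)+o(r)\Big).\tag{11}$$

Divide the positions $j$ with $F_{j/r}\ne0$ into the intervals on which $F_{j/r}$ is constant. Move their endpoints by $o(r)$ so that no random word is cut. Let $[m,n)$ be one such interval, with associated space $F_s$. Then $\|A^{-n}|_{F_s}\|\le e^{r+o(r)}$, and the digits from position $n$ onwards contribute $O(1)$ to $A^{-n}\pi_{F_s}x$.

So, given the digits before $m$, the event in (11) confines $A^{-(n-m)}\pi_{F_s}v(a_{[m,n)})$ to a ball of radius $e^{o(r)}$. By (10), this has conditional probability at most $\exp(-|\mathcal R\cap[m,n)|\,p_s(\mu)+o(r))$. Multiplying over the intervals proves (11).

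**Proposition 12.** We have $\dim_HG(\{\mu\})\ge d_u+\Delta(\mu)$. If $t=\gamma(\mu)\in(\gamma_{\min},\gamma_{\max})$, the same bound holds for $G(\{\mu\})\setminus N_t$ and for $G(\{\mu\})\cap N_t$.

*Proof.* Suppose the inserted positions have density zero. For every outcome $x$ and every $y$ in the unit ball of $E^u$, the point $x+y$ then lies in $G(\{\mu\})$. The sum in (11) is $r\Delta(\mu)+o(r)$. Take $y$ uniform and independent of $x$. The mass distribution principle shows that these points form a set of dimension at least $d_u+\Delta(\mu)$.

Since $t<\gamma_{\max}$, there is a word $w_+$ over which the sum of $\log g\circ\Pi-t$ is at least $1$, whatever the surrounding digits. Insert only copies of $w_+$, and let $m(n)$ be the number completed before position $n$. Typicality and the uniform continuity of $\log g$ give
$$B_n(x+y)\ge m(n)-\rho_n,$$
where $\rho_n=o(n)$ does not depend on $x$, on $y$ or on the insertions.

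Choose a nondecreasing $\psi(n)=o(n)$ with $\psi(n)\ge b_n+\rho_n$, where $b_n$ is from Lemma 4. Arrange that exactly $\lceil\psi(2n_j)\rceil$ copies precede $w_j$. Since $n_{j+1}/n_j\to1$, the insertions have density zero, and $m(n)\ge\psi(n)$ for large $n$. By Lemma 4(ii), all the points $x+y$ lie outside $N_t$.

Since $t>\gamma_{\min}$, we may instead use a word with sum at most $-1$. Then $B_n\le0$ for large $n$, and Lemma 4(i) puts all the points in $N_t$. ∎

Together with Section 4, this proves Theorem 1.

## 8. Proofs of Theorems 2 and 3

**Proof of Theorem 2.** The function $D$ is concave and upper semicontinuous on a compact interval, hence continuous. We have
$$h_W(\mathrm{Leb})=J(E)-J(W\cap E)\ge J(F_s)-J(W\cap F_s).$$
So $p_s(\mathrm{Leb})=J(F_s)$ and $\Delta(\mathrm{Leb})=\dim E$. Every other $\mu$ has $h(\mu)<J(E)$, and hence $\Delta(\mu)<\dim E$ by (2). Thus $D$ and $\mathsf h$ increase strictly up to $\gamma_c$ and decrease strictly afterwards.

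(a) We have $S_t'=G(\{\gamma=t\})$. Apply Theorem 1 and Proposition 12.

(b) By (1), both $S_t$ and $\Theta\setminus N_t$ lie between $S_t'\setminus N_t$ and $G(\{\gamma\ge t\})$. Part (a) and Theorem 1 give their dimension. The part of $\mathcal A_t$ above $\Theta\times\{0\}$ lies between
$$\bigcup_k\{\varphi_t\ge1/k\}\times(0,1/k]\qquad\text{and}\qquad(\Theta\setminus N_t)\times(0,M].$$
Hence, for both Hausdorff and packing dimension,
$$\dim\mathcal A_t=\max\{d,\ 1+\dim(\Theta\setminus N_t)\}.\tag{12}$$

(c) For $t<\gamma_c$, the set $\Theta\setminus N_t$ has full volume, and (12) applies. For $t\le\gamma_c$, (1) and Lemma 7 give
$$\dim_H(N_t\cup S_t)\le\dim_HG^*(\{\gamma\le t\})\le d_u+\mathcal L(\mathsf h(t)).\tag{13}$$
The right side is less than $d$ if $t<\gamma_c$. As in [KO], $N_t$ is a $G_\delta$ set. It is dense because it contains the unstable leaf of any point with $\Gamma<t$. So $\dim_PN_t=d$.

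(d) Equality in (2) gives $D=\mathcal L\circ\mathsf h$. The Hausdorff dimensions follow from (a) and (13). For $t\ge\gamma_c$, the packing dimensions follow from Lemma 7 applied to $G(\{\gamma\ge t\})$, and from (12). For $t<\gamma_c$, both sets have full dimension.

(e) By standard thermodynamic formalism [Bo, Ba], $\mathsf h$ is real analytic on $(\gamma_{\min},\gamma_{\max})$. By concavity, its derivative vanishes only at $\gamma_c$. On $[0,J(E)]$, the function $\mathcal L$ is piecewise linear, with corners exactly at the values $J(F_s)$ for $0\ne F_s\ne E$. ∎

**Proof of Theorem 3.** Code $T^{-1}$ by a Markov partition [Bo], and put $\phi=\log g-t$ and $u=\log\|dT^{-1}|E^s\|$. These functions are Hölder. So their sums over an occurrence of a word change by at most a constant $C_1$ when the surrounding symbols change.

Let $t=\gamma_{\max}$. Every allowed word extends by boundedly many symbols to a periodic word, whose $\phi$-sum is at most $0$. Hence $B_n$ is bounded above, and Lemma 4(i) gives $N_t=\Theta$.

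Now let $\gamma_{\min}<t<\gamma_{\max}$. The upper bounds follow from $\dim_HS_t=1+D(t)$. By [KO, Theorem 2] there is an ergodic $\mu$ with $\mu(\phi)=0$ and $h/\chi=D(t)$, where $h=h(\mu)$ and $\chi=\mu(u)$.

Lift $\mu$ to the shift, and apply the theorems of Birkhoff, Shannon–McMillan–Breiman and Egorov. They give a positive-measure set of one-sided sequences, with a common first symbol, on which the following hold uniformly: the $\phi$-sums are $o(n)$, the $u$-sums are $n\chi+o(n)$, and the $n$-cylinders have measure $e^{-nh+o(n)}$.

Since $t<\gamma_{\max}$ and the shift is mixing, each allowed pair of symbols $ab$ admits a word $w_{ab}$ such that $aw_{ab}b$ is allowed and the $\phi$-sum over $w_{ab}$ is always at least $C_1+1$. We can take all these words of the same length. Insert them at deterministic positions of density zero. Each insertion raises the lower bound for the later $\phi$-sums by at least one. As in Proposition 12, we can arrange that $b_n\le B_n=o(n)$ for large $n$, for every choice of the negative coordinates. All the resulting points lie in $S_t\setminus N_t$.

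The image measure gives each $n$-cylinder mass at most $e^{-nh+o(n)}$. On a local stable leaf, the cylinders of positive mass code intervals with disjoint interiors and lengths $e^{-n\chi+o(n)}$. The mass distribution principle gives dimension at least $h/\chi$ in the leaf. Local product coordinates of a $C^2$ Anosov surface diffeomorphism are bi-Lipschitz, so $\dim_H(S_t\setminus N_t)\ge1+D(t)$.

For $S_t\cap N_t$, use words with $\phi$-sum at most $-C_1-1$ and Lemma 4(i). ∎

## 9. Irreducibility cannot be dropped from Theorem 2(d)

Let $A=A_1\times A_1^{10}$ on $\mathbb T^2\times\mathbb T^2$, with $A_1$ hyperbolic. The stable exponents are $\chi_1$ and $\chi_2=10\chi_1$. Put
$$Y=(\{0\}\times\mathbb T^2)\cup(\mathbb T^2\times\{0\}),\qquad\log g=\min\{1,R\operatorname{dist}(\cdot,Y)\},\qquad t=\tfrac35.$$

In the definition of $p_s$, take $W=0$ for $s<1/\chi_2$, and the second factor for $1/\chi_2\le s<1/\chi_1$. If $\mu$ has marginals $\mu_1,\mu_2$, this gives
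$$\Delta(\mu)\le h(\mu_1)/\chi_1+h(\mu_2)/\chi_2\le2-\mu(Y).$$
As $R\to\infty$, we have $\gamma_c\to1$, and every limit of measures with $\gamma=t$ gives $Y$ mass at least $2/5$. By upper semicontinuity of $\Delta$, for large $R$ we have $t<\gamma_c$ and $D(t)<5/3$.

Apply the construction of Section 7 independently in each factor, with $\mu$ equal to Lebesgue measure. For $n$ in a very sparse sequence, insert zeros on $[n/2,3n/4]$ in the first factor and on $[3n/4,n]$ in the second, with endpoints accurate to $o(n)$. The resulting points have $\Gamma\le1/2$, so they lie in $N_t$.

By (11), a stable ball of radius $e^{-r}$ has mass at most $e^{-r(2-z_1-z_2)+o(r)}$, where $z_i$ is the proportion of inserted positions in $[0,r/\chi_i]$ in factor $i$. Up to $o(1)$, either $z_2=0$ and $z_1\le1/3$, or $z_2\le1/4$ and $z_1\le1/30$. Hence
$$\dim_HN_t\ge2+\tfrac53>d_u+D(t).$$
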